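\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NK}{\mathcal{N}_K}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}}

\begin{document}

\title[A short proof of the almost conservation of the actions]
{A short proof of the almost conservation of the harmonic actions for
fully discretized Klein--Gordon equations in the energy space}
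\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Splitting methods, modified actions, small divisors, low regularity}
\subjclass[2010]{65P10, 65P40, 37K55}

\begin{abstract}
Abou Khalil and Bernier showed that symplectic mollified impulse methods, run
with a CFL number of size one, almost preserve for very long times the low
harmonic actions of small finite-energy solutions of nonlinear Klein--Gordon
equations on the circle. We give a short self-contained proof of their theorem,
which uses neither backward error analysis nor a normalizing change of
variables. One algebraic construction, applied to two integer combinations of
the actions, gives both the stability in the energy space and the conservation
of the actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Let $\rho>0$ and let $g\in C^\infty(\R;\R)$ satisfy $g(0)=g'(0)=0$. This paper
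concerns numerical approximations of the small real solutions of the
\emph{nonlinear Klein--Gordon equation}
\begin{equation}\label{KG}\tag{KG}
\partial_t^2q-\partial_x^2q+\rho q+g(q)=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Set $p=\partial_tq$. When $g=0$, the Fourier mode $(q_k,p_k)$ is an oscillator
of frequency $\omega_k=\sqrt{k^2+\rho}$, and its \emph{harmonic action}
\[
J_k(q,p)=\omega_k|q_k|^2+\omega_k^{-1}|p_k|^2
\]
is constant. When $g\neq0$ and the data have size $\varepsilon\ll1$, one asks
whether the actions stay close to their initial values far beyond the time
$\varepsilon^{-1}$ given by the local theory.

For almost every mass $\rho$, they do so up to the time $\varepsilon^{-r}$,
with $r$ arbitrary, if the data are small in a Sobolev space whose index is
large in terms of $r$. This is due to Bambusi \cite{Bam03}, Bambusi--Gr\'ebert
\cite{BG06} and Cohen--Hairer--Lubich \cite{CHLa}. The last three authors
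obtained the same property for full discretizations in \cite{CHLb}. Bernier and
Gr\'ebert \cite{BG22} then found a stronger non-resonance condition, which
controls the low actions of solutions that are small only in $H^1\times L^2$.
Finally, Abou Khalil and Bernier \cite{AB} carried this low regularity result
over to mollified impulse methods. Our purpose is to give a simpler proof of the
theorem of \cite{AB}.

\subsection{Discretization}
The scheme is that of \cite{CHLb,AB}.

\step{Space.} For $K\ge1$, let $\T_K=\frac{2\pi}K(\Z/K\Z)$ and
$\NK=[-K/2,K/2)\cap\Z$. For real functions on $\T_K$ we write
\[
q_j=\frac1K\sum_{x\in\T_K}q(x)e^{-ijx},\qquad
(q,q')_{L^2}=\frac1K\sum_{x\in\T_K}q(x)q'(x),
\]
and $\|q\|_{H^1}^2=\sum_{j\in\NK}\langle j\rangle^2|q_j|^2$, where
$\langle j\rangle=\sqrt{1+j^2}$. The Fourier multiplier with symbol
$(\omega_j)_{j\in\NK}$ is denoted by $\Lambda$.

\step{Time.} Fix a smooth bounded filter $\phi:\R_+\to\R$ with $\phi(0)=1$.
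Given a step $h>0$, put $f(q)=\phi(h\Lambda)g(\phi(h\Lambda)q)$. The
\emph{mollified impulse method} \cite{GSS} computes $u^n=(q^n,p^n)$ by
\begin{equation}\label{fd}\tag{$\mathrm{KG}_{\mathrm{fd}}$}
\begin{aligned}
q^{n+1}&=\cos(h\Lambda)q^n+\Lambda^{-1}\sin(h\Lambda)\big(p^n-\tfrac h2f(q^n)\big),\\
p^{n+1}&=-\Lambda\sin(h\Lambda)q^n+\cos(h\Lambda)\big(p^n-\tfrac h2f(q^n)\big)
-\tfrac h2f(q^{n+1}).
\end{aligned}
\end{equation}
Let $L$ be the linear map $u^n\mapsto u^{n+1}$ obtained for $f=0$, and set
\[
b(q,p)=(0,-f(q)),\qquad \Phi_V^t(u)=u+t\,b(u).
\]
Then \eqref{fd} reads $u^{n+1}=\Phi_V^{h/2}\circ L\circ\Phi_V^{h/2}(u^n)$. The
map $\Phi_V^t$ is the Hamiltonian flow of
\[
V(q,p)=\frac1K\sum_{x\in\T_K}G\big((\phi(h\Lambda)q)(x)\big),\qquad
G(y)=\int_0^yg(s)\,\dd s .
\]

\subsection{Main result}
The functions $g$ and $\phi$ are fixed throughout, and all constants except the
exponents may depend on them.

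\begin{theorem}[Theorem 1.1 of \cite{AB}]\label{thm:main}
For every integer $r\ge1$ there is $\beta_r\ge1$ and, for almost every $\rho>0$,
there is $\varepsilon_0(r,\rho)>0$ with the following property. Let $\delta>0$,
$K\ge1$ and $h>0$ satisfy
\begin{equation}\label{CFL}
(r+2)\,h\,\omega_{K/2}\le2\pi-\delta ,
\end{equation}
and let $(u^n)_{n\ge0}$ be a real solution of \eqref{fd} with
\[
\varepsilon:=\|q^0\|_{H^1}+\|p^0\|_{L^2}\le\varepsilon_0(r,\rho).
\]
Then, for all $k\in\NK$,
\begin{equation}\label{goal}
nh\le\varepsilon^{-r}\quad\Longrightarrow\quad
|J_k(u^n)-J_k(u^0)|\le C\,\langle k\rangle^{\beta_r}\varepsilon^3,
\end{equation}
where $C$ depends only on $r$, $\rho$ and $\delta$.
\end{theorem}

\step{Comments about the threshold.} As in the statement of \cite{AB},
$\varepsilon_0$ does not depend on $\delta$. The smallness conditions used in
the proof given there do involve $\delta$. Our argument also first gives a
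threshold depending on $\delta$, and Subsection~\ref{sub:delta} removes this
dependence.

\subsection{Discussion of the proof}
The proof in \cite{AB} has three stages. A backward error analysis, in the
spirit of \cite{FG11}, approximates the scheme by the flow of a modified
Hamiltonian. A canonical transformation then puts this Hamiltonian in Birkhoff
normal form. Lastly, the modified Hamiltonian bounds the norm of the solution,
and the normal form controls the actions. Two observations shorten this route.

The first is that the norm can be treated as one more action. The square of the
energy norm is equivalent to $\sum_j\max(1,|j|)J_j$. This integer combination
satisfies the same kind of small divisor inequality as a single $J_k$
(Corollary~\ref{cor:weights}). One estimate, Theorem~\ref{thm:nf}, therefore
covers both, and no modified Hamiltonian is needed.

The second is that this estimate is essentially algebraic. The
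Baker--Campbell--Hausdorff formula, applied to three polynomials of order at
least three, has finitely many relevant terms and supplies the factor $h$ needed
for uniformity. It leads to an almost invariant polynomial in the original
variables. We only have to evaluate this polynomial along the explicit maps $L$
and $\Phi_V^t$. Thus we need no auxiliary flow, no infinite series of brackets,
and no aliasing or composition estimate in Sobolev spaces.

Several ingredients come from earlier work.
\begin{itemize}
\item Normalizing the splitting map itself, through the divisors
$1-e^{ih\Omega}$, is due to Faou, Gr\'ebert and Paturel \cite{FGP1,FGP2}. They
also note that a CFL condition reduces these divisors to the continuous ones.
Their theorems require either $K\le\varepsilon^{-\sigma}$, or high regularity
and a rounded scheme.
\item Building approximate integrals by Lie series goes back at least to
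Giorgilli and Galgani \cite{GG}. For maps close to a circle action, a related
formal construction is given by Burby, Hirvijoki and Leok \cite{BHL}.
\item The sup norm on coefficients, the use of the momentum in
Lemma~\ref{lem:bracket} and the passage from Strang to Lie splitting follow
\cite{AB}.
\item Proposition~\ref{prop:nr} is the non-resonance condition of \cite{BG22}.
We prove it for completeness. The first step is a classical counting argument
for integer polynomials (compare \cite{Mah}). The second is the idea of
\cite{BG22} of exploiting $\omega_j-j\to0$; see also \cite{Bam99} for an earlier
use of this property.
\end{itemize}
Beyond elementary analysis, the only result used without proof is the
Baker--Campbell--Hausdorff formula, recalled in \eqref{BCH}.

\section{Hamiltonian formalism}

From now on $N=r+2$, and we assume $Nh\omega_{K/2}\le2\pi$, which is weaker than
\eqref{CFL}. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on
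$r$ and $\rho$, and on the parameters shown as subscripts. In particular
$h\lesssim1$ and $\omega_j\sim\langle j\rangle$.

\subsection{Complex variables and functional setting}
Let $X$ be the space of pairs $u=(q,p)$ of real functions on $\T_K$, with
\[
\|u\|^2=\sum_{j\in\NK}\omega_jJ_j(u)\sim\|q\|_{H^1}^2+\|p\|_{L^2}^2 .
\]
Indices in $\NK$ are added and negated modulo $K$; note that
$\omega_{-j}=\omega_j$ still holds. For $a=(j,\sigma)\in\NK\times\{\pm1\}$, set
\[
z_a(u)=q_j-i\sigma\omega_j^{-1}p_j,\qquad -a=(-j,-\sigma).
\]
The $z_a$ form a basis of the complex-valued linear forms on $X$. They satisfy
$\overline{z_a}=z_{-a}$ and
\begin{equation}\label{coord}
q_j=\frac{z_{j,1}+z_{j,-1}}2,\quad
J_j=\frac{\omega_j}2\big(|z_{j,1}|^2+|z_{j,-1}|^2\big),\quad
z_a\circ L=e^{ih\sigma\omega_j}z_a .
\end{equation}
So $L$ preserves every $J_j$ and is an isometry of $X$. By the Cauchy--Schwarz
inequality, for all $M\ge0$,
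\begin{equation}\label{l1}
\sum_{a\,:\,\omega_j\ge M}|z_a(u)|
\le\Big(4\sum_{j\,:\,\omega_j\ge M}\omega_j^{-2}\Big)^{1/2}\|u\|
\lesssim\langle M\rangle^{-1/2}\|u\| .
\end{equation}
The case $M=0$ shows that $u\mapsto\phi(h\Lambda)q$ is bounded from $X$ to
$L^\infty(\T_K)$. The map $w\mapsto(0,-\phi(h\Lambda)w)$ is bounded from
$L^\infty(\T_K)$ to $X$ by Parseval's identity. Between these two linear maps,
$b$ only applies $g$ pointwise. Hence, for all $R>0$ and $m\ge0$,
\begin{equation}\label{b}
\|u\|\le R\quad\Longrightarrow\quad
\|b(u)\|\lesssim_R\|u\|^2\quad\text{and}\quad\|\dd^mb(u)\|\lesssim_{R,m}1 .
\end{equation}

\subsection{Class of Hamiltonian functions}
Let $\A_m$ be the set of \emph{multi-indices} $\ba=(a_1,\dots,a_m)$,
$a_i=(j_i,\sigma_i)$, with zero momentum: $j_1+\dots+j_m\equiv0\pmod K$. For any
real sequence $\mu=(\mu_k)_{k\ge0}$, for instance $\mu=\omega$, we write
\[
z_\ba=z_{a_1}\cdots z_{a_m},\qquad
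\mu(\ba)=\sigma_1\mu_{|j_1|}+\dots+\sigma_m\mu_{|j_m|}.
\]

\begin{definition}[Class $\Hs$]
For $m\ge2$, $\Hs_m$ is the space of the polynomials
$F=\sum_{\ba\in\A_m}F_\ba z_\ba$ whose coefficients $F_\ba\in\mathbb C$ are
invariant under permutations of $\ba$. We set $\Hs=\Hs_3\oplus\dots\oplus\Hs_N$
and $\|F\|_\infty=\max_\ba|F_\ba|$, and we denote by $F_m$ the component of
degree $m$ of $F\in\Hs$.
\end{definition}

By \eqref{l1}, the symmetric $m$-linear form on $X$ associated with $F_m$ has
norm $O(\|F_m\|_\infty)$. Let $P$ be the Taylor polynomial of order $N$ of $V$
at $0$. Since $G$ vanishes to order three and
\[
P_m=\frac{G^{(m)}(0)}{m!}\sum_{j_1+\dots+j_m\equiv0}\
\prod_{i=1}^m\phi(h\omega_{j_i})\,q_{j_i},
\]
we see from \eqref{coord} that $P\in\Hs$ and $\|P\|_\infty\lesssim1$.

\begin{definition}[Weights]
A \emph{weight} is a sequence of integers $(\mu_k)_{k\ge0}$ such that
$|\mu_k|\le\langle k\rangle$. We associate with it the quadratic form
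\[
Q_\mu=\frac12\sum_{j\in\NK}\mu_{|j|}J_j
=\frac14\sum_a\mu_{|j|}\,\omega_j\,z_az_{-a}\in\Hs_2 .
\]
\end{definition}

Note that $Q_\mu\circ L=Q_\mu$ and $|Q_\mu(u)|\lesssim\|u\|^2$.

\subsection{Poisson brackets}
We use the bracket
$\{F,F'\}=(\nabla_pF,\nabla_qF')_{L^2}-(\nabla_qF,\nabla_pF')_{L^2}$, extended
bilinearly to complex-valued functions, so that $\{V,F\}=\dd F(b)$. Since
$\{p_j,q_l\}$ is $1$ if $j+l\equiv0$ and $0$ otherwise,
\begin{equation}\label{poisson}
\{F,F'\}=-2i\sum_{a=(j,\sigma)}\frac\sigma{\omega_j}\,
\partial_{z_a}F\;\partial_{z_{-a}}F' .
\end{equation}
It follows from \eqref{coord} and \eqref{poisson} that composition with $L$
preserves the bracket, and that
\begin{equation}\label{diag}
z_\ba\circ L=e^{ih\omega(\ba)}z_\ba,\qquad \{Q_\mu,z_\ba\}=i\mu(\ba)z_\ba .
\end{equation}

\begin{lemma}\label{lem:bracket}
If $F\in\Hs_m$ and $F'\in\Hs_{m'}$, then $\{F,F'\}\in\Hs_{m+m'-2}$ and
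\[
\|\{F,F'\}\|_\infty\le4mm'\rho^{-1/2}\|F\|_\infty\|F'\|_\infty .
\]
\end{lemma}

\begin{proof}
Extend the coefficients by $0$ to tuples of nonzero momentum. Let $\ba$ and
$\ba'$ be tuples of lengths $m-1$ and $m'-1$. Before symmetrization, the
coefficient of $z_\ba z_{\ba'}$ in \eqref{poisson} is
\[
-2i\,mm'\sum_{a=(j,\sigma)}\frac\sigma{\omega_j}\,F_{(\ba,a)}F'_{(\ba',-a)} .
\]
A nonzero term forces $(\ba,\ba')$ to have zero momentum, and its index $j$ is
determined by $\ba$. So the sum has at most two nonzero terms. Symmetrization
does not increase the maximum of the coefficients.
\end{proof}

For $F,F'\in\Hs_2\oplus\Hs$, let $[F,F']=\ad_FF'$ denote $\{F,F'\}$ with its
terms of degree greater than $N$ deleted. This is a Lie bracket, because such
terms span an ideal of $\bigoplus_{m\ge2}\Hs_m$. If $F\in\Hs$, then $\ad_F$
raises the degree, so $e^{\ad_F}$ is a finite sum.

The Baker--Campbell--Hausdorff formula \cite[Part I, Ch.~IV, \S7]{Ser}, applied
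twice, states that the formal series $\log(e^xe^ye^w)-x-y-w$ in three
non-commuting variables is a series of iterated commutators with rational
coefficients. Consequently, for all $A,B,C\in\Hs$,
\begin{equation}\label{BCH}
e^{\ad_A}e^{\ad_B}e^{\ad_C}=e^{\ad_{A+B+C+\mathcal B(A,B,C)}},
\end{equation}
where $\mathcal B(A,B,C)$ is a finite linear combination, depending only on $N$,
of iterated brackets with at least two entries among $A,B,C$.

\section{Normal form and small divisors}

\subsection{The modified actions}

\begin{definition}[Exceptional multi-indices]
Let $\mu$ be a weight and $\Gamma\ge1$. A multi-index
$\ba\in\A_3\cup\dots\cup\A_N$ is \emph{exceptional} for $(\mu,\Gamma)$ if
\[
h\,|\mu(\ba)|>\Gamma\,|1-e^{-ih\omega(\ba)}| .
\]
We denote by $\E$ the set of these multi-indices, and we put
\[
\eta=\sup_{\|u\|\le1}\ \sum_{\ba\in\E}|\mu(\ba)\,z_\ba(u)| .
\]
\end{definition}

Except in Subsection~\ref{sub:delta}, we only use the next theorem with
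$\E=\emptyset$ and $\eta=0$.

\begin{theorem}\label{thm:nf}
Let $\mu$ be a weight and $\Gamma\ge1$ be such that $\E\subset\A_N$. If a
solution of \eqref{fd} satisfies $\|u^l\|\le R\le1$ for $0\le l<n$, then
\[
|Q_\mu(u^n)-Q_\mu(u^0)|\lesssim\Gamma^r\big(R^3+nh\,(R+\eta)R^{r+2}\big).
\]
\end{theorem}

\begin{proof}
Write $Q=Q_\mu$. The estimates below are made on balls of $X$ of radius $O(1)$.

\step{Step 1: the cohomological equations.} We look for $\chi,Y\in\Hs$ related
by
\begin{equation}\label{chiY}
\chi-\chi\circ L^{-1}=hY .
\end{equation}
Apply \eqref{BCH} with $A=hY-\chi$, $B=hP$ and $C=\chi$, and expand the brackets
by multilinearity. Those whose entries are all equal to $\chi$ vanish. All the
others carry a factor $h$. Hence \eqref{chiY} implies
\begin{equation}\label{conj}
e^{-\ad_{\chi\circ L^{-1}}}\,e^{h\,\ad_P}\,e^{\ad_\chi}=e^{h\,\ad_Z},
\qquad Z=Y+F,
\end{equation}
where $F-P$ is a linear combination of $O(1)$ iterated brackets of $\chi,Y,P$,
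with coefficients $O(1)$, each having at least one entry $Y$ or $P$.

A bracket of homogeneous elements of $\Hs$ has larger degree than its entries.
So $F_m$ depends only on $P$ and on the components of $\chi$ and $Y$ of degree
less than $m$. We may therefore define, successively for $m=3,\dots,N$ and
$\ba\in\A_m$,
\[
Y_\ba=-F_\ba,\qquad\chi_\ba=\frac{hY_\ba}{1-e^{-ih\omega(\ba)}}
\qquad\text{if }\mu(\ba)\ne0\text{ and }\ba\notin\E,
\]
and $Y_\ba=\chi_\ba=0$ otherwise. These coefficients are symmetric, and
\eqref{chiY} holds by \eqref{diag}. In the first case,
$1\le|\mu(\ba)|\le\Gamma h^{-1}|1-e^{-ih\omega(\ba)}|$. Thus the denominator is
nonzero and, by \eqref{diag},
\begin{equation}\label{chi}
\|\chi_m\|_\infty\le\|[\chi_m,Q]\|_\infty
\le\Gamma\|Y_m\|_\infty\le\Gamma\|F_m\|_\infty .
\end{equation}
By induction on $m$, we have
\begin{equation}\label{F}
\|F_m\|_\infty\lesssim\Gamma^{m-3}.
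\end{equation}
Indeed, in a bracket contributing to $F_m$, the degrees $m_i$ of the entries
satisfy $\sum(m_i-2)=m-2$. By \eqref{chi} and the induction hypothesis, each
entry has norm $O(\Gamma^{m_i-2})$, and an entry coming from $Y$ or $P$ has norm
$O(\Gamma^{m_i-3})$. Lemma~\ref{lem:bracket} gives \eqref{F}.

\step{Step 2: the modified action.} Define the polynomial
\[
I=e^{\ad_\chi}Q=Q+\sum_{s\ge1}\frac1{s!}\,\ad_\chi^{s-1}[\chi,Q] .
\]
Then $I-Q\in\Hs$, and \eqref{chi}, \eqref{F} and the same count of degrees give
$\|I-Q\|_\infty\lesssim\Gamma^{N-2}=\Gamma^r$. Therefore
\begin{equation}\label{I}
|I(u)-Q(u)|\lesssim\Gamma^r\|u\|^3,\qquad
\|\dd^mI(u)\|\lesssim\Gamma^r\quad(m\ge0).
\end{equation}
By construction $Z_\ba=0$ unless $\mu(\ba)=0$ or $\ba\in\E$. Hence
\[
D:=[Z,Q]=-i\sum_{\ba\in\E}\mu(\ba)F_\ba z_\ba,\qquad
|D(u)|\lesssim\Gamma^r\eta\,\|u\|^N .
\]
Since $D\in\Hs_N$, we have $[\Hs,D]=0$, and so $e^{h\,\ad_Z}Q=Q+hD$. Apply
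\eqref{conj} to $Q$. As $L$ preserves $Q$ and the bracket, we obtain
\begin{equation}\label{formal}
e^{h\,\ad_P}I=e^{\ad_{\chi\circ L^{-1}}}(Q+hD)=I\circ L^{-1}+hD .
\end{equation}

\step{Step 3: the error over one step.} We have
$\partial_t(I\circ\Phi_V^t)=\{V,I\circ\Phi_V^t\}$. Both entries of this bracket
vanish at least to order two at $0$. So the Taylor polynomial $I_t$ of order $N$
of $I\circ\Phi_V^t$ solves the finite-dimensional linear equation
$\partial_tI_t=[P,I_t]$, and $I_h=e^{h\,\ad_P}I$. Since $I$ has degree at most
$N$, it follows that $I\circ\Phi_V^h-e^{h\,\ad_P}I$ is the Taylor remainder of
order $N$ of the function
\[
u\longmapsto I(\Phi_V^h(u))-I(u)=\int_0^h\dd I\big(u+tb(u)\big)\big(b(u)\big)\,\dd t .
\]
By \eqref{b} and \eqref{I}, the derivative of order $N+1$ of this function is
$O(h\Gamma^r)$. Taylor's inequality and \eqref{formal} yield
\begin{equation}\label{onestep}
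|I(\Phi_V^h(u))-I(L^{-1}u)|\lesssim h\,\Gamma^r(\|u\|+\eta)\|u\|^N .
\end{equation}

\step{Step 4: conclusion.} Assume $n\ge1$ and set $v^l=\Phi_V^{h/2}(u^l)$, so
that $v^{l+1}=\Phi_V^h(Lv^l)$ and $u^{l+1}=\Phi_V^{h/2}(Lv^l)$. By \eqref{b}, we
have $\|u^l\|+\|v^l\|\lesssim R$ and $\|v^l-u^l\|\lesssim R^2$ for all $l\le n$.
Summing \eqref{onestep} at $u=Lv^l$ over $l<n$ gives
\[
|I(v^n)-I(v^0)|\lesssim nh\,\Gamma^r(R+\eta)R^{r+2}.
\]
Finally, by \eqref{I},
$|I(v^l)-Q(u^l)|\le|I(v^l)-Q(v^l)|+|Q(v^l)-Q(u^l)|\lesssim\Gamma^rR^3$ for $l=0$
and $l=n$.
\end{proof}

\subsection{Non-resonance conditions}
For a sequence of integers $\ell=(\ell_j)_{j\ge0}$, we write
$|\ell|_1=\sum|\ell_j|$ and $\ell\cdot\omega=\sum\ell_j\omega_j$. We will use
\begin{equation}\label{asympt}
0\le\omega_j-j\le\frac\rho{2j}\qquad(j\ge1).
\end{equation}

\begin{proposition}[cf.\ \cite{BG22}]\label{prop:nr}
There is $\alpha\ge1$, depending only on $N$, such that for almost every
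$\rho>0$, all $k\ge0$ and all $\ell$ with $|\ell|_1\le N$,
\[
\ell_k\ne0\quad\Longrightarrow\quad|\ell\cdot\omega|\gtrsim\langle k\rangle^{-\alpha}.
\]
\end{proposition}

\begin{proof}
For an integer $M\ge1$, let $\mathcal S_M$ be the set of the nonzero $\ell$
supported in $[0,M]$ with $|\ell|_1\le N$. Put $d=2^N$ and $\nu=d(N+5)$.

\step{Step 1: a bound in terms of the largest index.} For $\ell\in\mathcal S_M$
and $c\in\Z$ with $|c|\le2NM$, consider
\[
\Pi_{\ell,c}(x)=\prod_{s\in\{\pm1\}^{\operatorname{supp}\ell}}
\Big(c-\sum_{j\in\operatorname{supp}\ell}s_j\ell_j\sqrt{j^2+x}\Big).
\]
This product is even in each square root, so it is a polynomial in $x$ with
integer coefficients, of degree at most $d$. It is not the zero polynomial.
Indeed, with $j_0=\min\operatorname{supp}\ell$, each factor is analytic on
$(-j_0^2,\infty)$ and has unbounded derivative near $-j_0^2$, so its zeros are
isolated.

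The leading coefficient has modulus at least $1$. Hence, for $0<t\le1$, the
inequality $|\Pi_{\ell,c}(x)|<t^d$ forces $x$ to lie within $t$ of a root. This
happens on a subset of $\R$ of measure at most $2dt$. Take $t=M^{-N-3}$, and
note that there are at most $(2M+3)^N(4NM+1)$ pairs $(\ell,c)$. By the
Borel--Cantelli lemma, for almost every $\rho>0$ there is an integer
$M_0\ge N(4+\rho)$ such that $|\Pi_{\ell,c}(\rho)|\ge M^{-d(N+3)}$ for all
$M\ge M_0$ and all these pairs.

If $M\ge M_0$ and $j\le M$, then $\omega_j\le2M$. So an integer $c$ nearest to
$\ell\cdot\omega$ satisfies $|c|\le2NM$, and every factor of
$\Pi_{\ell,c}(\rho)$ has modulus at most $4NM\le M^2$. One of these factors is
$c-\ell\cdot\omega$. Therefore
\begin{equation}\label{weak}
\operatorname{dist}(\ell\cdot\omega,\Z)\ge M^{-\nu}
\qquad(M\ge M_0,\ \ell\in\mathcal S_M).
\end{equation}

\step{Step 2: removal of the large indices.} Let $|\ell|_1\le N$ and
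$\ell_k\neq0$. Set $M_1=\max(M_0,k)$ and $M_{i+1}=M_i^{\nu+1}$. The support of
$\ell$ has at most $N-1$ points above $M_1$, so it misses $(M_i,M_{i+1}]$ for
some $i\le N$. Write $\ell=\ell'+\ell''$, with $\ell'\in\mathcal S_{M_i}$ and
$\ell''$ supported above $M_{i+1}$. By \eqref{asympt},
\[
\operatorname{dist}(\ell''\cdot\omega,\Z)\le\frac{N\rho}{2M_{i+1}}\le\frac12M_i^{-\nu}.
\]
Applying \eqref{weak} to $\ell'$, we get
$|\ell\cdot\omega|\ge\frac12M_i^{-\nu}\ge\frac12(M_0\langle k\rangle)^{-\alpha}$
with $\alpha=(\nu+1)^N$.
\end{proof}

In the rest of the paper, $\rho$ belongs to this set of full measure. The two
weights we need are the indicator $\mathbf 1_k$ of an integer $k\ge0$, and
\[
\lambda=(\max(1,j))_{j\ge0}.
\]

\begin{corollary}\label{cor:weights}
For every multi-index $\ba$ of length at most $N$ and every $k\ge0$,
\[
|\mathbf 1_k(\ba)|\lesssim\langle k\rangle^\alpha|\omega(\ba)|
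\qquad\text{and}\qquad|\lambda(\ba)|\lesssim|\omega(\ba)| .
\]
\end{corollary}

\begin{proof}
Put $\ell_j=\mathbf 1_j(\ba)$. Then $|\ell|_1\le N$,
$\omega(\ba)=\ell\cdot\omega$ and $\lambda(\ba)=\ell\cdot\lambda$. The first
inequality follows from Proposition~\ref{prop:nr}. For $j>N\rho$,
\eqref{asympt} gives $|\lambda_j-\omega_j|\le1/(2N)$. Using the first inequality
for the remaining indices, we find $C\lesssim1$ such that
\[
|\lambda(\ba)|\le|\omega(\ba)|+\sum_{j\le N\rho}|\ell_j|\,|\lambda_j-\omega_j|+\frac12
\le C|\omega(\ba)|+\frac12 .
\]
Since $\lambda(\ba)$ is an integer, $|\lambda(\ba)|\le2C|\omega(\ba)|$.
\end{proof}

\section{Dynamical consequences}

We now prove Theorem~\ref{thm:main}. Let $(u^n)_{n\ge0}$ be a solution of
\eqref{fd} and let $\varepsilon=\|q^0\|_{H^1}+\|p^0\|_{L^2}$, which we may assume
to be positive. The function $|1-e^{-ix}|/|x|$ extends to a positive continuous
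function on $(-2\pi,2\pi)$. So, for $0<\delta<2\pi$,
\begin{equation}\label{sin}
|x|\le2\pi-\delta\quad\Longrightarrow\quad|x|\lesssim_\delta|1-e^{-ix}| .
\end{equation}
Under \eqref{CFL}, this applies to $x=h\omega(\ba)$ for every $\ba$ of length at
most $N$. By Corollary~\ref{cor:weights}, we can thus arrange that
$\E=\emptyset$ with
\begin{equation}\label{Gamma}
\Gamma\lesssim_\delta1\ \text{ if }\mu=\lambda,\qquad\qquad
\Gamma\lesssim_\delta\langle k\rangle^\alpha\ \text{ if }\mu=\mathbf 1_k .
\end{equation}

\subsection{Stability in the energy space}

\begin{lemma}\label{lem:stab}
There are $c_0,C_0>0$, depending only on $r$ and $\rho$, with the following
property. Suppose that, for the weight $\lambda$ and some $\Gamma\ge1$, we have
$\E\subset\A_N$ and $\Gamma^r(\varepsilon+\eta)\le c_0$. Then
\begin{equation}\label{stab}
nh\le\varepsilon^{-r}\quad\Longrightarrow\quad\|u^n\|\le2C_0\varepsilon\le1 .
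\end{equation}
\end{lemma}

\begin{proof}
Since $Q_\lambda(u)\sim\|u\|^2$, we can choose $C_0$ so that
$\|u\|^2\le C_0Q_\lambda(u)$ on $X$ and $Q_\lambda(u^0)\le C_0\varepsilon^2$.
Let $R=2C_0\varepsilon$. Then $\|u^0\|\le R$, and $R\le1$ if $c_0\le1/(2C_0)$.
Suppose that $nh\le\varepsilon^{-r}$ and that $\|u^l\|\le R$ for $l<n$.
Theorem~\ref{thm:nf} gives, for some $C\lesssim1$,
\[
\|u^n\|^2\le C_0Q_\lambda(u^n)
\le C_0^2\varepsilon^2+C\,\Gamma^r(\varepsilon+\eta)\,\varepsilon^2 .
\]
This is at most $R^2$ if $Cc_0\le3C_0^2$, which closes the induction.
\end{proof}

By \eqref{Gamma}, there is therefore $\varepsilon_1=\varepsilon_1(r,\rho,\delta)>0$
such that \eqref{stab} holds whenever $\varepsilon\le\varepsilon_1$.

\subsection{Almost preservation of the harmonic actions}\label{sub:actions}
Assume \eqref{stab}, and let $k\in\NK$ and $\mu=\mathbf 1_{|k|}$. Since
$J_{-k}=J_k$, we have $Q_\mu=J_k$ if $0<|k|<K/2$, and $Q_\mu=J_k/2$ otherwise.
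Apply Theorem~\ref{thm:nf} with $R=2C_0\varepsilon$, $\eta=0$ and $\Gamma$ as in
\eqref{Gamma}. For $nh\le\varepsilon^{-r}$, it gives
\[
|J_k(u^n)-J_k(u^0)|\lesssim_\delta
\langle k\rangle^{r\alpha}\big(\varepsilon^3+nh\,\varepsilon^{r+3}\big)
\le2\langle k\rangle^{r\alpha}\varepsilon^3 .
\]
So \eqref{stab} implies \eqref{goal} with $\beta_r=r\alpha$. This proves
Theorem~\ref{thm:main} with $\varepsilon_1$ in place of $\varepsilon_0$.

\subsection{Uniformity of the threshold}\label{sub:delta}
It remains to obtain a threshold that does not depend on $\delta$.

\step{Small time steps.} Use \eqref{sin} with $\pi/N$ in place of $\delta$. By
Corollary~\ref{cor:weights}, there is $\Gamma$ with $1\le\Gamma\lesssim1$ such
that every multi-index that is exceptional for $(\lambda,\Gamma)$ satisfies
\[
h|\omega(\ba)|>2\pi-\pi/N .
\]
Recall that $h\omega_j\le2\pi/N$ for all $j\in\NK$. Such a multi-index must then
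have length $N$, and each of its frequencies satisfies $h\omega_{j_i}>\pi/N$.
Moreover $|\lambda(\ba)|\lesssim|\omega(\ba)|\lesssim h^{-1}$. By \eqref{l1} with
$M=\pi/(Nh)$, and since $N\ge3$,
\[
\eta\lesssim h^{-1}h^{N/2}\lesssim h^{1/2}.
\]
Hence there are $h_0>0$ and $\varepsilon_0\in(0,1]$, depending only on $r$ and
$\rho$, such that Lemma~\ref{lem:stab} applies when $h\le h_0$ and
$\varepsilon\le\varepsilon_0$. In that case \eqref{goal} follows from
Subsection~\ref{sub:actions}.

\step{Large time steps.} The only case left is $h>h_0$ and
$\varepsilon_1<\varepsilon\le\varepsilon_0$. Then $nh\le\varepsilon^{-r}$ implies
$n\le\varepsilon_1^{-r}/h_0\lesssim_\delta1$. By \eqref{b}, one step of the
scheme maps the ball of radius $R$ into a ball whose radius depends only on $R$,
$r$ and $\rho$. Thus $\|u^n\|\lesssim_\delta1$ for these $n$, and
\[
|J_k(u^n)-J_k(u^0)|\lesssim_\delta1\le\varepsilon_1^{-3}\varepsilon^3 .
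\]
This is again \eqref{goal}, and Theorem~\ref{thm:main} is proved.\qed

\section{Conclusion}

Theorem~\ref{thm:main} follows from one estimate on integer combinations of the
actions, used once for the energy norm and once for $J_k$. The price of this
economy is that we do not recover the modified Hamiltonian of \cite{AB}, which
exists for every mass and is of independent interest. As in \cite{AB}, the
factor $\langle k\rangle^{\beta_r}$ makes the result useful only for the low
modes. The stability of the high actions observed numerically there remains
outside the reach of this argument.

\end{document}
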